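\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rest}{\mathcal{G}\setminus\mathcal{T}}

\title[An elementary proof of soliton confinement]{An elementary proof of soliton confinement\\ for the NLS equation on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the subcritical focusing NLS equation on a metric graph with Kirchhoff conditions. Caliaro and Noja proved that, on graphs other than the line satisfying the topological Assumption~H, a solution starting near a soliton placed far out on a half-line stays near such a soliton for all times. We give a short proof of this theorem, based on completing a square at the maximum point of the solution. It uses no concentration--compactness principle, no rearrangement and no result on ground states, either on the graph or on the line. Assumption~H turns out to be unnecessary: confinement holds on every connected graph with at least two half-lines, except the line. The same argument gives the reflection of slow solitons, the orbital stability of the ground state on bubble towers, and confinement on the line with a repulsive potential.
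\end{abstract}

\maketitle

\section{Introduction}

The outcome of the collision of an NLS soliton with a vertex of a metric graph depends on its speed. A fast soliton splits into a reflected and a transmitted part, as shown for the cubic equation on star graphs in \cite{ACFN11}, after the work \cite{HMZ07} on the line with a delta interaction. The slow regime was treated recently by Caliaro and Noja \cite{CN26}. Their setting is Assumption~H of Adami, Serra and Tilli \cite{AST15}, which requires that through each point of the graph there pass a trail containing two half-lines. Their main theorem \cite[Proposition~4.1]{CN26} says that on such a graph, the line excepted, a solution that starts close to a soliton far out on a half-line remains close to a soliton far out on the same half-line. In particular, slow solitons are reflected.

The proof in \cite{CN26} goes through the global minimization of the energy at fixed mass. It uses the value of the infimum under Assumption~H and the classification of the graphs on which it is attained \cite{AST15}, the concentration--compactness alternative on graphs \cite{AST16,CFN17}, and the compactness up to symmetries of minimizing sequences on the line \cite{CL82,Lions84}. Bubble towers, which have a ground state, need a separate argument with an auxiliary functional. A last step shows that the soliton cannot change half-line.

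In this paper we prove the theorem without these ingredients. Apart from elementary facts on $H^1$ of an interval, we quote only the existence of the flow and its conservation laws. The idea is to follow the maximum of $|u|$. When it lies on a trail containing two half-lines, the energy equals an explicit function of the mass and of $\max|u|$, plus a sum of squares (Lemma~\ref{lem:identity}). Near the mass and energy of the soliton the squares must be small. Then $u$ almost solves the first order equation of the soliton along the trail, and it is small off the trail (Lemma~\ref{lem:convergence}). In particular $u$ is small at a vertex where the graph branches off the trail. Since the soliton is everywhere positive, its center must be far from that vertex.

This gives our main result, Proposition~\ref{prop:main}. The infimum of the energy on the graph plays no role, so the statement is more general than the one in \cite{CN26}: it holds for every graph with at least two half-lines other than the line, even if there are ground states with energy below that of the soliton. The second main result of \cite{CN26}, orbital stability on bubble towers, follows from the same lemma in a few lines.

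Several ideas come from earlier work. Integrating on the two sides of a maximum point goes back to Sz.-Nagy \cite{Nagy41}, and the reduction to a first order equation by completing a square is known as Bogomolny's trick \cite{Bog76}. Constantin and Strauss \cite{CS00} proved the stability of Camassa--Holm peakons by identities of this kind; see \cite{Cusp26} for a recent variant. On graphs, the closest result is \cite[Proposition~2.5]{AST16}, proved by rearrangement: if there are two half-lines, a function whose maximum lies on a half-line has at least the energy of the soliton with the same mass. Lemma~\ref{lem:convergence} is a stability version of that inequality. The location of the maximum is also used as a constraint in \cite{AST19}. Finally, we keep from \cite{CN26} the restriction of functions to a trail, and from \cite{CL82} the argument by contradiction through the conservation laws. We stop the solution at a fixed small distance from the solitons, a standard device used for instance in \cite{GG17}.

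Section~2 fixes the notation, and Section~3 contains the energy identity and its consequences. Confinement and reflection are proved in Section~4. Bubble towers are treated in Section~5, and external potentials in Section~6.

\section{Preliminaries}

\subsection{Graphs and trails}
Throughout, $\G$ is a connected metric graph with finitely many edges. Each edge is a compact interval of positive length or a half-line $\R_+=[0,+\infty)$ attached at $0$. The space $H^1(\G)$ consists of the continuous functions $u:\G\to\mathbf{C}$ whose restriction $u_e$ to each edge $e$ is in $H^1$. Integrals over $\G$ or over a sub-graph, and the corresponding norms, are computed edge by edge. We fix $K>0$ such that
\begin{equation}\label{eq:sobolev}
\|v\|_{L^\infty(I)}\le K\|v\|_{H^1(I)}
\end{equation}
whenever $I$ is an edge of $\G$ or $I=\R$. Every $u\in H^1(\G)$ tends to zero along the half-lines, so $|u|$ attains its maximum.

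A \emph{trail} is a sequence of consecutive, distinct edges. It is a \emph{path} if it visits no vertex twice. A trail $\T$ that begins and ends with a half-line has an arclength parametrization $\gamma:\R\to\G$. We denote by $\Rest$ the sub-graph formed by the remaining edges, which may be empty or disconnected. If $u\in H^1(\G)$, then $u\circ\gamma\in H^1(\R)$. Since no edge is repeated, an integral over $\G$ is the sum of the integral along $\gamma$ and the integral over $\Rest$.

\subsection{The NLS flow}
Fix $2<p<6$. We consider the equation
\begin{equation}\label{eq:NLS}
i\partial_t\xi=-\xi''-|\xi|^{p-2}\xi
\end{equation}
with Kirchhoff conditions: at each vertex $\xi$ is continuous and its outgoing derivatives sum to zero. Mass and energy are
\[
M(u)=\int_\G|u|^2dx,\qquad E(u,\G)=\frac12\int_\G|u'|^2dx-\frac1p\int_\G|u|^pdx .
\]

\begin{proposition}[{\cite[Section~2.6]{CFN17}}]\label{prop:cauchy}
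For each $u_0\in H^1(\G)$, equation \eqref{eq:NLS} has a unique solution $\xi\in C(\R_+,H^1(\G))\cap C^1(\R_+,H^1(\G)^\star)$ with $\xi(0)=u_0$. Its mass and energy are constant in time.
\end{proposition}

\subsection{The soliton}
For $0\le s\le h$ we set
\[
g_h(s)=\sqrt{\tfrac2p\,\bigl(h^{p-2}-s^{p-2}\bigr)} .
\]
The soliton of height $h>0$ on the line is $h\sech^{\frac{2}{p-2}}\bigl(\frac{p-2}{2}g_h(0)x\bigr)$. Its mass is a constant multiple of $h^{(6-p)/2}$. Hence each $\mu>0$ is the mass of exactly one of these functions, which we call $\phi_\mu$, and we write $h_\mu=\phi_\mu(0)$. The function $\phi_\mu$ is positive, even and strictly decreasing on $\R_+$. By differentiation,
\begin{equation}\label{eq:ode}
\phi_\mu'+\sgn(x)\,g_{h_\mu}(\phi_\mu)\,\phi_\mu=0 .
\end{equation}
We assume no variational property of $\phi_\mu$.

\section{The energy along a trail through the maximum}

In this section $\T$ is a trail that begins and ends with a half-line, and $\gamma$ is its parametrization.

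\subsection{An identity for the energy}
For $m>0$ and $h\ge0$ we define
\[
f(m,h)=A\,h^{\frac{p+2}{2}}-\frac2p\,m\,h^{p-2},\qquad\text{where}\quad A=4\int_0^1 s\,g_1(s)\,ds .
\]
By scaling, $4\int_0^h s\,g_h(s)\,ds=Ah^{(p+2)/2}$.

\begin{lemma}\label{lem:identity}
Let $u\in H^1(\G)$, and suppose that $|u|$ attains its maximum $h>0$ at the point $\gamma(c)$. Set $w(x)=u(\gamma(x+c))$. Then
\begin{equation}\label{eq:identity}
2E(u,\G)=f(M(u),h)+\int_\R\bigl|w'+\sgn(x)\,g_h(|w|)\,w\bigr|^2dx
+\int_{\Rest}\bigl(|u'|^2+g_h(|u|)^2|u|^2\bigr)dx .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $g_h$,
\[
2E(u,\G)+\frac2p\,M(u)\,h^{p-2}=\int_\G\bigl(|u'|^2+g_h(|u|)^2|u|^2\bigr)dx .
\]
We complete the square along the trail. Let $\Gamma(r)=\int_0^r s\,g_h(s)\,ds$, a $C^1$ function on $[0,h]$. Since $\operatorname{Re}(\overline w w')=|w|\,|w|'$ almost everywhere,
\[
|w'|^2+g_h(|w|)^2|w|^2=\bigl|w'+\sgn(x)\,g_h(|w|)\,w\bigr|^2-2\sgn(x)\,\bigl(\Gamma(|w|)\bigr)' .
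\]
As $|w(0)|=h$ and $w(\pm\infty)=0$, the integral of $-2\sgn(x)(\Gamma(|w|))'$ over $\R$ is $4\Gamma(h)=Ah^{(p+2)/2}$.
\end{proof}

\begin{lemma}\label{lem:f}
Let $\mu>0$. Then $h_\mu$ is the unique minimum point of $f(\mu,\cdot)$ on $[0,+\infty)$, and $f(\mu,h_\mu)=2E(\phi_\mu,\R)$.
\end{lemma}

\begin{proof}
The value of $f(\mu,h_\mu)$ is given by \eqref{eq:ode} and by \eqref{eq:identity} with $\G=\R$. Since $p<6$, the derivative
\[
\partial_hf(\mu,h)=h^{p-3}\Bigl(\frac{p+2}{2}\,A\,h^{\frac{6-p}{2}}-\frac{2(p-2)}{p}\,\mu\Bigr)
\]
has exactly one positive zero, where it passes from negative to positive. To see that this zero is $h_\mu$, let $h=h_\mu$ and integrate over $(0,h)$ the identity
\[
\frac{d}{ds}\bigl(s^2g_h(s)\bigr)=\frac{p+2}{2}\,s\,g_h(s)-\frac{p-2}{p}\,h^{p-2}\frac{s}{g_h(s)} .
\]
By \eqref{eq:ode}, the substitution $s=\phi_\mu(x)$ gives $\int_0^h \frac{s}{g_h(s)}\,ds=\int_0^\infty\phi_\mu^2\,dx=\frac\mu2$. Therefore
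\[
0=\frac{p+2}{8}\,A\,h^{\frac{p+2}{2}}-\frac{p-2}{2p}\,\mu\,h^{p-2}=\frac h4\,\partial_hf(\mu,h). \qedhere
\]
\end{proof}

\subsection{Sequences at the soliton level}

\begin{lemma}\label{lem:convergence}
Let $\mu>0$, and let $\{u_n\}\subset H^1(\G)$ satisfy
\[
M(u_n)\to\mu,\qquad \limsup_{n\to\infty}E(u_n,\G)\le E(\phi_\mu,\R).
\]
Suppose that $|u_n|$ attains its maximum at a point $\gamma(c_n)$ of $\T$, and let $\theta_n=\arg u_n(\gamma(c_n))$. Then
\begin{equation}\label{eq:convergence}
\|u_n\circ\gamma-e^{i\theta_n}\phi_\mu(\cdot-c_n)\|_{H^1(\R)}+\|u_n\|_{H^1(\Rest)}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Every subsequence satisfies the same hypotheses, so it is enough to prove \eqref{eq:convergence} along a subsequence. Set
\[
h_n=\max_\G|u_n|,\qquad w_n(x)=e^{-i\theta_n}u_n(\gamma(x+c_n)),\qquad q_n(x)=\sgn(x)\,g_{h_n}(|w_n(x)|).
\]

\emph{The height.} By \eqref{eq:identity}, $f(M(u_n),h_n)\le 2E(u_n,\G)$. Since $\frac{p+2}{2}>p-2$, the sequence $\{h_n\}$ is bounded, and each of its limit points $h$ satisfies $f(\mu,h)\le 2E(\phi_\mu,\R)$. Lemma~\ref{lem:f} then gives $h_n\to h_\mu$ and $f(M(u_n),h_n)\to2E(\phi_\mu,\R)$. Hence both integrals in \eqref{eq:identity} tend to zero, and in particular
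\begin{equation}\label{eq:small}
\|w_n'+q_nw_n\|_{L^2(\R)}\to0,\qquad \|u_n'\|_{L^2(\Rest)}\to0 .
\end{equation}

\emph{The profile.} The functions $q_n$ are uniformly bounded and $\|w_n\|^2_{L^2(\R)}\le M(u_n)$, so $\{w_n\}$ is bounded in $H^1(\R)$ by \eqref{eq:small}. Along a subsequence, $w_n\to w$ weakly in $H^1(\R)$ and locally uniformly, with $w(0)=h_\mu$, $|w|\le h_\mu$ and $\|w\|_{L^2(\R)}^2\le\mu$. Then $q_n\to q:=\sgn(x)\,g_{h_\mu}(|w|)$ pointwise, and \eqref{eq:small} gives $w'+qw=0$. Thus
\[
w(x)=h_\mu\exp\Bigl(-\int_0^xq(y)\,dy\Bigr)
\]
is positive, non-decreasing for $x<0$ and non-increasing for $x>0$. The set $\{w=h_\mu\}$ is therefore an interval $[x_-,x_+]$ containing $0$, which is bounded because $w\in L^2(\R)$.

For $x>x_+$ we have $0<w<h_\mu$, so we can write $w(x)=\phi_\mu(y(x))$ with $y>0$ of class $C^1$. Comparing $w'+qw=0$ with \eqref{eq:ode} we find $y'=1$, whence $w(x)=\phi_\mu(x-x_+)$. In the same way $w(x)=\phi_\mu(x-x_-)$ for $x<x_-$. It follows that
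\[
\mu\ge\|w\|^2_{L^2(\R)}=\mu+(x_+-x_-)\,h_\mu^2 .
\]
Hence $x_-=x_+=0$ and $w=\phi_\mu$.

\emph{Strong convergence.} We have $\|w_n\|^2_{L^2(\R)}+\|u_n\|^2_{L^2(\Rest)}\to\mu$, and the weak limit of $w_n$ already has mass $\mu$. So $w_n\to\phi_\mu$ in $L^2(\R)$ and $\|u_n\|_{L^2(\Rest)}\to0$. By dominated convergence,
\[
q_nw_n=q_n(w_n-\phi_\mu)+q_n\phi_\mu\to q\phi_\mu=-\phi_\mu'\qquad\text{in } L^2(\R).
\]
Now \eqref{eq:small} gives $w_n\to\phi_\mu$ in $H^1(\R)$ and $\|u_n\|_{H^1(\Rest)}\to0$, which is \eqref{eq:convergence}.
\end{proof}

\section{Confinement and reflection}

\subsection{Confinement on a half-line}
We can now state and prove the main result.

\begin{proposition}\label{prop:main}
Let $\mu>0$. Suppose that $\G$ has at least two half-lines and is not isometric to $\R$. Fix a half-line $e$, and denote by $\B$ the sub-graph formed by all the other edges. For every $\varepsilon>0$ and $D>0$ there are $\delta>0$ and $L_0>0$ with the following property. If $u_0\in H^1(\G)$ and
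\begin{equation}\label{eq:datum}
\|u_0\|_{H^1(\B)}+\|(u_0)_e-\phi_\mu(\cdot-L)\|_{H^1(\R_+)}<\delta\qquad\text{for some } L\ge L_0,
\end{equation}
then the solution $\xi$ of \eqref{eq:NLS} with $\xi(0)=u_0$ satisfies
\begin{equation}\label{eq:confined}
\|\xi(t)\|_{H^1(\B)}+\inf_{\theta\in\R,\ c>D}\|(\xi(t))_e-e^{i\theta}\phi_\mu(\cdot-c)\|_{H^1(\R_+)}<\varepsilon\qquad\forall t\ge0 .
\end{equation}
\end{proposition}

\begin{remark}
A graph satisfying Assumption~H has at least two half-lines, so this statement contains \cite[Proposition~4.1]{CN26}, bubble towers included. The line must be excluded, because there a soliton of any nonzero speed travels from one end to the other.
\end{remark}

\begin{proof}
Denote the left-hand side of \eqref{eq:confined} by $d(\xi(t))$. This defines a Lipschitz function $d$ on $H^1(\G)$. We may assume that $2K\varepsilon<h_\mu$. If $d(u)\le\varepsilon$, then by \eqref{eq:sobolev}
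\begin{equation}\label{eq:maxone}
\max_{\B}|u|\le K\varepsilon<h_\mu-K\varepsilon\le\max_e|u| ,
\end{equation}
so the maximum of $|u|$ is attained on $e$.

Suppose that the statement is false. Then for each $n$ there is a solution $\xi_n$ that violates \eqref{eq:confined}, although its initial datum satisfies \eqref{eq:datum} with $\delta=1/n$ and $L_0=n$. By \eqref{eq:datum} and the embedding of $H^1$ in $L^p$ on each edge,
\[
d(\xi_n(0))\to0,\qquad M(\xi_n(0))\to\mu,\qquad E(\xi_n(0),\G)\to E(\phi_\mu,\R).
\]
For large $n$, continuity in time gives $t_n>0$ with $d(\xi_n(t_n))=\varepsilon$. By the conservation laws, the functions $u_n=\xi_n(t_n)$ satisfy
\begin{equation}\label{eq:exit}
d(u_n)=\varepsilon,\qquad M(u_n)\to\mu,\qquad E(u_n,\G)\to E(\phi_\mu,\R).
\end{equation}

Let $\T$ be a path that begins with another half-line and ends with $e$. We parametrize it so that, for $x\ge0$, $\gamma(x)$ is the point of $e$ with coordinate $x$. Since $\G$ is not a line, $\Rest$ is not empty. Since $\G$ is connected, some edge of $\Rest$ has an endpoint $\gamma(b)$ on $\T$.

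By \eqref{eq:maxone}, $|u_n|$ attains its maximum at a point $\gamma(c_n)$ with $c_n\ge0$, so Lemma~\ref{lem:convergence} applies. Let $\eta_n\to0$ be the left-hand side of \eqref{eq:convergence}. The vertex $\gamma(b)$ belongs both to $\T$ and to $\Rest$, and therefore \eqref{eq:sobolev} gives
\[
\phi_\mu(b-c_n)\le\bigl|e^{i\theta_n}\phi_\mu(b-c_n)-u_n(\gamma(b))\bigr|+|u_n(\gamma(b))|\le K\eta_n\to0 .
\]
As $\phi_\mu$ is continuous and positive, this forces $c_n\to+\infty$. Finally, $\B$ consists of $\Rest$ and of $\gamma(\R_-)$, where $\R_-=(-\infty,0]$. Hence, as soon as $c_n>D$,
\begin{equation}\label{eq:end}
d(u_n)\le2\eta_n+\|\phi_\mu(\cdot-c_n)\|_{H^1(\R_-)}\to0 .
\end{equation}
This contradicts \eqref{eq:exit}.
\end{proof}

\subsection{Slow solitons}
Let $\chi\in C^\infty(\R)$ be equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. For $x_0>0$ and $v\in\R$, let $\psi_{x_0,v}\in H^1(\G)$ be equal to $e^{-ivx/2}\chi(x)\phi_\mu(x-x_0)$ on $e$ and to zero on $\B$. For $v>0$ this is a truncated soliton moving toward the vertex of $e$. As in \cite[Proposition~4.3]{CN26}, confinement applies to these data.

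\begin{proposition}\label{prop:slow}
In the setting of Proposition~\ref{prop:main}, fix $\varepsilon>0$ and $D>0$. There are $X>0$ and $v_{cr}>0$ such that the solution with initial datum $\psi_{x_0,v}$ satisfies \eqref{eq:confined} whenever $x_0>X$ and $|v|<v_{cr}$.
\end{proposition}

\begin{proof}
Both \eqref{eq:NLS} and \eqref{eq:confined} are invariant under constant phases, so we may take $u_0=e^{ivx_0/2}\psi_{x_0,v}$. With $L=x_0$ and $y=x-x_0$, the left-hand side of \eqref{eq:datum} is at most
\[
\bigl\|\bigl(e^{-ivy/2}\chi(y+x_0)-1\bigr)\phi_\mu(y)\bigr\|_{H^1(\R)} .
\]
As $(x_0,v)\to(+\infty,0)$, the factor multiplying $\phi_\mu$ and its derivative remain bounded and tend to zero pointwise. The norm tends to zero by dominated convergence, and Proposition~\ref{prop:main} applies.
\end{proof}

\section{Orbital stability on bubble towers}

A bubble tower is the graph obtained from $\R$ by identifying $a_j$ with $-a_j$ for $j=1,\dots,k$, where $k\ge1$ and $0<a_1<\dots<a_k$; see \cite[Example~2.4]{AST15}. The quotient map $\gamma:\R\to\G$ parametrizes a trail that contains every edge. Thus the results of Section~3 apply wherever the maximum lies. Since $\phi_\mu$ is even, there is $\Phi_\mu\in H^1(\G)$ with $\Phi_\mu\circ\gamma=\phi_\mu$. It has mass $\mu$ and energy $E(\phi_\mu,\R)$. We recover \cite[Proposition~5.1]{CN26}.

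\begin{proposition}\label{prop:tower}
Let $\G$ be a bubble tower and $\mu>0$. The minimizers of the energy at mass $\mu$ are the functions $e^{i\theta}\Phi_\mu$, $\theta\in\R$, and they form an orbitally stable set. That is, with
\[
d_0(u)=\min_{\theta\in\R}\|u-e^{i\theta}\Phi_\mu\|_{H^1(\G)},
\]
for every $\varepsilon>0$ there is $\delta>0$ such that each solution with $d_0(\xi(0))<\delta$ satisfies $d_0(\xi(t))<\varepsilon$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Write $a=a_1$. Since $\phi_\mu$ is even and strictly decreasing on $\R_+$,
\begin{equation}\label{eq:pin}
\phi_\mu(a-c)=\phi_\mu(-a-c)\qquad\text{only if}\qquad c=0 .
\end{equation}
By Lemmas~\ref{lem:identity} and~\ref{lem:f}, every $u$ of mass $\mu$ has $E(u,\G)\ge E(\phi_\mu,\R)$. If equality holds, Lemma~\ref{lem:convergence} applied to a constant sequence gives $u\circ\gamma=e^{i\theta}\phi_\mu(\cdot-c)$. Here $c=0$ by \eqref{eq:pin}, because $\gamma(a)=\gamma(-a)$. This identifies the minimizers.

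Suppose that stability fails for some $\varepsilon$, which we may take so small that $K\varepsilon<\phi_\mu(a)$. As in the proof of Proposition~\ref{prop:main}, we obtain a sequence $\{u_n\}$ satisfying \eqref{eq:exit} with $d_0$ in place of $d$. We apply Lemma~\ref{lem:convergence} and evaluate at $\pm a$. For both signs,
\[
\phi_\mu(\pm a-c_n)=|u_n(\gamma(a))|+o(1),\qquad\text{while}\qquad |u_n(\gamma(a))|\ge\phi_\mu(a)-K\varepsilon>0 .
\]
Hence $\{c_n\}$ is bounded, and by \eqref{eq:pin} its only limit point is $0$. Then \eqref{eq:convergence} gives $d_0(u_n)\to0$, a contradiction.
\end{proof}

\section{Extensions and open questions}

\subsection{The line with a repulsive potential}
On the line, a potential can take the place of the branching vertex. Consider
\begin{equation}\label{eq:NLSV}
i\partial_t\xi=-\xi''+V\xi-|\xi|^{p-2}\xi ,
\end{equation}
where either $V\ge0$ is continuous, not identically zero and vanishing at infinity, or $V$ is a delta interaction of strength $\alpha>0$ at the origin. Set $P(u)=\frac12\int_\R V|u|^2dx$ in the first case and $P(u)=\frac\alpha2|u(0)|^2$ in the second. Proposition~\ref{prop:cauchy} holds for \eqref{eq:NLSV}, with conserved energy $E(\cdot,\R)+P$; see \cite[Section~2.6]{CFN17}. The next statement is \cite[Proposition~6.2]{CN26}.

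\begin{proposition}
The conclusion of Proposition~\ref{prop:main} holds for equation \eqref{eq:NLSV}, with $\G=\R$, $e=\R_+$ and $\B=\R_-$.
\end{proposition}

\begin{proof}
The functional $P$ is non-negative, phase invariant and uniformly continuous on bounded subsets of $H^1(\R)$. The function $c\mapsto P(\phi_\mu(\cdot-c))$ is continuous and positive, and it tends to zero as $c\to+\infty$. If the statement fails, the construction leading to \eqref{eq:exit} therefore gives
\[
d(u_n)=\varepsilon,\qquad M(u_n)\to\mu,\qquad E(u_n,\R)+P(u_n)\to E(\phi_\mu,\R).
\]
Since $P\ge0$, Lemma~\ref{lem:convergence} applies with $\gamma(x)=x$, and $c_n\ge0$ by \eqref{eq:maxone}. From \eqref{eq:convergence} we get $E(u_n,\R)\to E(\phi_\mu,\R)$, hence $P(u_n)\to0$ and $P(\phi_\mu(\cdot-c_n))\to0$. So $c_n\to+\infty$, and \eqref{eq:end} is again a contradiction.
\end{proof}

\subsection{Graphs beyond Assumption H}
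Caliaro and Noja observe in \cite[Remark~4.2]{CN26} that their argument extends to graphs with at least two half-lines, provided that the infimum of the energy at mass $\mu$ equals $E(\phi_\mu,\R)$. Proposition~\ref{prop:main} does not need this condition. It covers, for example, the line with one pendant edge, where the infimum is strictly smaller than $E(\phi_\mu,\R)$ for every mass \cite[Theorem~2.6]{AST15}.

They also ask, in \cite[Section~6.2]{CN26}, whether slow solitons can be transmitted or captured on some graph other than the line. By Proposition~\ref{prop:slow}, a sufficiently slow and distant soliton is neither transmitted nor captured by the compact core if there are at least two half-lines. Our argument does not cover graphs with a single half-line, where the trail used in Section~3 does not exist. Like the proof in \cite{CN26}, it gives no explicit value for $\delta$ or for $v_{cr}$.

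\end{document}
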